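\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremnn}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}[1]{\mathrm A_{#1}}
\newcommand{\Lp}[1]{\mathrm L_{#1}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Rn}{\mathbb R^n}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[Nondegenerate operators]{$\mathbf A_1$-regularity and nondegeneracy\\ of Calder\'on--Zygmund operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Calder\'on--Zygmund operator, Muckenhoupt weight, $\A1$-regularity, commutator, limit operator}

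\begin{abstract}
We characterize the Calder\'on--Zygmund operators $T$ whose boundedness in $\Lp p(w)$ implies that $w\in\A p$. The condition is that at every scale every point lies on a closed chain with a bounded number of steps along which the kernel has the largest possible order of magnitude. These are also exactly the operators whose boundedness in an arbitrary Banach lattice $X$ with the Fatou property is equivalent to boundedness of the Hardy--Littlewood maximal operator in $X$ and $X'$. This answers two questions of D.~V.~Rutsky. We also determine when boundedness of $[b,T]$ implies that $b\in\BMO$. For homogeneous Fourier multipliers both problems are solved without any smoothness assumptions.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The Muckenhoupt condition $\A p$ is sufficient for boundedness of every Calder\'on--Zygmund operator in a weighted Lebesgue space, and for the Hilbert transform it is also necessary. Operators for which it is necessary are called nondegenerate. Their role goes well beyond weights: Rutsky \cite{rutsky2014} proved that if such an operator is bounded in a $p$-convex and $q$-concave Banach lattice $X$ with the Fatou property, $1<p,q<\infty$, then so are all Calder\'on--Zygmund operators. However, nondegeneracy is defined by a condition involving all weights at once. In \cite[Section~4]{rutsky2014} it was asked how this property can be read off from the kernel, and whether it amounts to the classical sufficient condition that the kernel is large along some line.

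In the present work we answer both questions. Let $K$ be the kernel of a Calder\'on--Zygmund operator on $\Rn$; the standard definitions are collected in Section~\ref{prelim}. An \emph{$(\varepsilon,r)$-chain from $y$ to $x$} is a sequence of points $y=x_0,x_1,\dots,x_k=x$ with $1\leqslant k\leqslant 1/\varepsilon$ such that
\begin{equation}\label{chain}
|x_i-x_{i-1}|\geqslant\varepsilon r,\qquad |K(x_i,x_{i-1})|\geqslant\varepsilon r^{-n},\qquad 1\leqslant i\leqslant k .
\end{equation}
Since $|K(x,y)|\leqslant C|x-y|^{-n}$, the steps of such a chain have length comparable to $r$, and on each of them the kernel is as large as it can be up to a constant. We say that $K$ is \emph{cyclic} if there is some $\varepsilon>0$ such that for every $x\in\Rn$ and every $r>0$ there is an $(\varepsilon,r)$-chain from $x$ to $x$. Below $\Omega$ is a fixed $\sigma$-finite measure space, possibly a single point, and operators act on functions on $\Rn\times\Omega$ in the first variable.

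\begin{theorem}\label{main}
Let $T$ be a Calder\'on--Zygmund operator on $\Rn$ with kernel $K$, and let $1<p<\infty$. Then these three statements are equivalent.
\begin{enumerate}
\item The kernel $K$ is cyclic.
\item For every Banach lattice $X$ on $\Rn\times\Omega$ with the Fatou property, $T$ is bounded in $X$ if and only if the Hardy--Littlewood maximal operator $M$ is bounded in $X$ and in $X'$.
\item Every weight $w$ such that $T$ is bounded in $\Lp p(w)$ belongs to $\A p$.
\end{enumerate}
\end{theorem}

Thus nondegeneracy does not depend on $p$, it depends only on $|K|$, and it is preserved if $|K|$ is increased. Implication $1\Rightarrow2$ is proved in Section~\ref{suff}, and $2\Rightarrow3$ is the case $X=\Lp p(w)$. The main part is $3\Rightarrow1$, where for an arbitrary operator with a noncyclic kernel we have to produce a weight outside $\A p$ with which it is bounded. Note that $3\Rightarrow2$ contains the main theorem of \cite{rutsky2014}, for the same operators and with the convexity and concavity assumptions removed.

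The same method yields the exact converse to the commutator theorem of Coifman, Rochberg and Weiss. We say that a kernel is \emph{irreducible} if there is some $\varepsilon>0$ such that every cube $Q$, of side $r$, contains a measurable set $Q'$ with $|Q'|\geqslant\frac34|Q|$ having the following property: for all $x,y\in Q'$ there is an $(\varepsilon,r)$-chain from $y$ to $x$.

\begin{theorem}\label{bmothm}
Let $T$ be a Calder\'on--Zygmund operator on $\Rn$ with kernel $K$, and let $1<p<\infty$.
\begin{enumerate}
\item Every weight $w$ such that $T$ is bounded in $\Lp p(w)$ satisfies $\log w\in\BMO$ if and only if $K$ is irreducible.
\item Every $b\in\Lp{p,\mathrm{loc}}$ such that $[b,T]$ is bounded in $\Lp p$ belongs to $\BMO$ if and only if the kernel $|K(x,y)|+|K(y,x)|$ is irreducible.
\end{enumerate}
\end{theorem}

For operators that commute with translations and dilations we can dispense with smoothness altogether. The kernel is then merely a distribution, and the answer is given in terms of its support.

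\begin{theorem}\label{multthm}
Let $T$ be the Fourier multiplier whose symbol $m\in\Lp\infty(\Rn)$ is homogeneous of degree $0$, and let $\Gamma$ be the support of its convolution kernel. Then these three statements are equivalent.
\begin{enumerate}
\item $\Gamma$ is not contained in any half-space $\{x\cdot e\geqslant0\}$, $e\neq0$.
\item If $T$ is bounded in a Banach lattice $X$ on $\Rn\times\Omega$ with the Fatou property then $M$ is bounded in $X$ and in $X'$.
\item Every weight $w$ such that $T$ is bounded in $\Lp2(w)$ belongs to $\A2$.
\end{enumerate}
Furthermore, every $b\in\Lp{2,\mathrm{loc}}$ such that $[b,T]$ is bounded in $\Lp2$ belongs to $\BMO$ if and only if $\Gamma$ spans $\Rn$.
\end{theorem}

For example, a singular integral with a rough kernel $\Phi(x/|x|)|x|^{-n}$, where $\Phi$ is bounded and has mean zero, is bounded in $\Lp p(w)$ for all $w\in\A p$ by \cite{duo1986}. By Theorem~\ref{multthm} there are no other such weights unless $\Phi$ vanishes almost everywhere on a hemisphere.

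We now describe the earlier work. Necessity of $\A p$ goes back to Hunt, Muckenhoupt and Wheeden \cite{hmw1973} and to Coifman and Fefferman \cite{cf1974}. Stein \cite[Chapter~5, \S4.6]{stein1993} proved it for kernels that are large in both directions along a line. In our terms he uses chains with two steps, from $x$ to $x+ru$ and back. The same chains were combined with the Grothendieck theorem in \cite[Section~4]{rutsky2014}, and Section~\ref{suff} below follows that argument. The convexity assumptions of \cite{rutsky2014} were removed for the Riesz transforms in \cite{rutsky2018}, and they were replaced by order continuity for the operators satisfying Stein's condition by Nieraeth \cite[Theorem~A]{nieraeth}. Recent results on the relationship between boundedness of $M$ in $X$ and in $X'$ can be found in \cite{lerner2026} and \cite{sawano2026}. On the other hand, singular integrals with one-sided kernels are known to be bounded with weights outside $\A p$; see \cite{afm1997}.

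For commutators, necessity of $\BMO$ was proved in \cite{crw1976} for the Riesz transforms and in \cite{janson1978}, \cite{uchiyama1978}, \cite{lor2019} for various homogeneous kernels. Hyt\"onen \cite{hytonen2021} proved it for all nonzero homogeneous kernels that are summable on the sphere, and for the Calder\'on--Zygmund kernels that admit one step as in \eqref{chain} from every point at every scale. All these conditions are only sufficient. We will see that neither Stein's condition for weights nor Hyt\"onen's condition for commutators is necessary. Our necessity proofs use limits of rescaled copies of $T$, an idea borrowed from the theory of limit operators (see \cite{rrs2004}).

The text is arranged in the following way. Section~\ref{prelim} fixes the notation and lists the known facts that we use. Section~\ref{aver} deals with averaging operators, and in Section~\ref{suff} we prove the sufficiency parts of Theorems~\ref{main} and~\ref{bmothm}. In Section~\ref{limits} we show that a lack of chains produces a limit operator of a very special form. Section~\ref{glue} explains how to return from a limit operator to $T$, and the necessity parts are proved in Section~\ref{necc}. Theorem~\ref{multthm} is proved in Section~\ref{mult}, and Section~\ref{remarks} contains examples.

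\section{Preliminaries}\label{prelim}

Cubes have sides parallel to the axes, and $Q(z,r)$ is the closed cube with center $z$ and side $r$. The average of $f$ over $Q$ in the first variable is denoted by $f_Q$, and $\osc_Qf=|f-f_Q|_Q$. The maximal operator is $Mf=\sup_Q|f|_Q\chi_Q$.

A function $K$ defined off the diagonal of $\Rn\times\Rn$ is a \emph{standard kernel} if $|K(x,y)|\leqslant C_K|x-y|^{-n}$ and
\begin{equation}\label{smooth}
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\leqslant\tau\left(\frac{|x-x'|}{|x-y|}\right)\frac1{|x-y|^n}
\end{equation}
whenever $|x-x'|\leqslant\frac12|x-y|$. Here $\tau$ is a modulus of continuity with $\int_0^1\tau(t)\frac{dt}t<\infty$, for instance $\tau(t)=Ct^\gamma$. A \emph{Calder\'on--Zygmund operator} is a bounded operator $T$ in $\Lp2(\Rn)$ such that $Tf(x)=\int K(x,y)f(y)\,dy$ for compactly supported $f$ and almost all $x\notin\supp f$, where $K$ is a standard kernel. Its \emph{constants} are $C_K$, $\tau$ and $\|T\|_{\Lp2}$.

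By a Banach lattice $X$ we mean a Banach ideal space of measurable functions whose support is all of $\Rn\times\Omega$. We always assume the Fatou property, i.~e. that the unit ball of $X$ is closed under convergence almost everywhere. Then the order dual $X'$ is norming and $X''=X$. An operator $T$ bounded in $\Lp2$ is said to be \emph{bounded in $X$} if $\|Tf\|_X\leqslant C\|f\|_X$ for all $f\in X\cap\Lp2$. For $b\in\Lp{p,\mathrm{loc}}$, boundedness of $[b,T]f=bTf-T(bf)$ in $\Lp p$ is understood as an estimate for bounded functions $f$ with compact support.

A weight is a measurable function $w$ on $\Rn$ with $0<w<\infty$ almost everywhere. Unlike \cite{rutsky2014}, we denote by $\Lp p(w)$ the space with the norm $(\int|f|^pw)^{1/p}$. We write
$$
[w]_{p,Q}=w_Q\left(\left(w^{-\frac1{p-1}}\right)_Q\right)^{p-1},
$$
so that $w\in\A p$ means that $\sup_Q[w]_{p,Q}<\infty$. This is equivalent to boundedness of $M$ in $\Lp p(w)$, and it implies that $\log w\in\BMO$ with an estimate for the norm. The maximum and the minimum of two $\A p$ weights belong to $\A p$, again with estimates. We have $(1+|x|)^a\in\A p$ for $-n<a<n(p-1)$, and $(Mh)^{1/2}\in\A1$ with a constant depending only on $n$ for all nonzero bounded $h$. These facts can be found in \cite[Chapter~5]{stein1993}. A Calder\'on--Zygmund operator $T$ is bounded in $\Lp p(w)$ for $w\in\A p$, and $\|[b,T]\|_{\Lp p}\leqslant c\|b\|_{\BMO}$; the estimates depend on $T$ only through its constants and on $w$ only through its $\A p$ constant (see \cite{cf1974}, \cite{crw1976}, and \cite{lacey2017}, \cite{abkp1993} for the present generality). We will also use the John--Str\"omberg theorem.

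\begin{theoremnn}[see \cite{stromberg1979}]
Let $b$ be a measurable function on $\Rn$ and $t>0$. Suppose that for every cube $Q$ there is a constant $c_Q$ such that $|\{x\in Q:|b(x)-c_Q|>t\}|\leqslant\frac13|Q|$. Then $b\in\BMO$.
\end{theoremnn}

Boundedness of $M$ in $X$ is equivalent to \emph{$\A1$-regularity} of $X$: every $f\in X$ has a positive majorant of comparable norm that belongs to $\A1$ in the first variable with a fixed constant (see \cite{rutsky2014}). If both $X$ and $X'$ are $\A1$-regular then every Calder\'on--Zygmund operator $T$ is bounded in $X$. To recall why, let $u$ and $v$ be such majorants of $f\in X\cap\Lp2$ and $g\in X'$. Then $v/u\in\A2$, and so
\begin{equation}\label{easy}
\int|Tf||g|\leqslant\left(\int|Tf|^2\frac vu\right)^{\frac12}\left(\int uv\right)^{\frac12}\leqslant c\int uv\leqslant c'\|f\|_X\|g\|_{X'}.
\end{equation}

A family $\mathcal T$ of bounded operators in $\Lp2$ is \emph{$l^2$-bounded in $X$} with constant $C$ if
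\begin{equation}\label{ltwo}
\left\|\left(\sum_i|T_if_i|^2\right)^{\frac12}\right\|_X\leqslant C\left\|\left(\sum_i|f_i|^2\right)^{\frac12}\right\|_X
\end{equation}
for all finite sequences $T_i\in\mathcal T$ and $f_i\in X\cap\Lp2$; repetitions are allowed. By the Grothendieck--Krivine theorem \cite[Theorem~1.f.14]{lt1979}, a family consisting of a single operator bounded in $X$ is $l^2$-bounded, with a constant not exceeding an absolute multiple of its norm. Multiplications by unimodular functions form an $l^2$-bounded family. Finite unions, sums and products of $l^2$-bounded families are $l^2$-bounded. The same is true of averages of the members of such a family, taken in the strong operator topology of $\Lp2$. This is because, by the Fatou property, the balls of $X(l^2)$ intersect $\Lp2(l^2)$ in closed convex sets.

\section{Averaging operators and $\A1$-regularity}\label{aver}

For two cubes $P$ and $P'$ we put $A_{P,P'}f=f_{P'}\chi_P$ and $A_P=A_{P,P}$. Evidently,
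\begin{equation}\label{compose}
A_{P,P'}A_{P',P''}=A_{P,P''}.
\end{equation}
For lattices with order continuous norm the next proposition is a part of \cite[Theorem~A]{nieraeth}; see also \cite{rutsky2018} and \cite{sawano2026}. We need it for all lattices with the Fatou property, so we include a direct proof. As in \cite{lerner2026}, it rests on a geometric decay along the generations of stopping cubes.

\begin{proposition}\label{avtomax}
Suppose that the family of all operators $A_Q$ is $l^2$-bounded in $X$ with constant $C\geqslant1$. Then $M$ is bounded in $X$ and in $X'$ with norm at most $c_nC^3$.
\end{proposition}

Since the operators $A_Q$ are positive, monotone convergence extends \eqref{ltwo} to countable sequences of nonnegative measurable functions. Since they are symmetric, the same estimate holds in $X'$. As $X''=X$, it suffices to show that $M$ is bounded in $X$. The operator $M$ is dominated by a finite sum of dyadic maximal operators, so it is enough to estimate $\int gM_{\mathcal D}f$, where $\mathcal D$ is a dyadic grid, $f,g\geqslant0$ are bounded, and $f$ has bounded support in the first variable.

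Let $\lambda=2^{n+1}$, $U_k=\{M_{\mathcal D}f>\lambda^k\}$ and $V_k=U_k\setminus U_{k+1}$ for $k\in\mathbb Z$. For $\omega\in\Omega$ the section of $U_k$ is the union of the family $\mathcal S_k(\omega)$ of maximal dyadic cubes $Q$ with $f_Q(\omega)>\lambda^k$. These cubes satisfy $f_Q(\omega)\leqslant2^n\lambda^k$, so $U_{k+1}$ occupies at most a half of each of them. Define
$$
E_kh(\cdot,\omega)=\sum_{Q\in\mathcal S_k(\omega)}h_Q(\omega)\chi_Q .
$$
Then $(E_kh)^2=\sum_{Q\in\mathcal D}(A_Qh^Q)^2$, where the functions $h^Q=h\chi_Q\chi_{\{\omega:Q\in\mathcal S_k(\omega)\}}$ have disjoint supports. Hence the operators $E_k$ satisfy \eqref{ltwo} in $X'$ with constant $C$.

Put $b_k=E_k(g\chi_{V_k})$ and
$$
H_j=\left(\sum_kb_k^2\chi_{U_{k+j}}\right)^{\frac12},\qquad j\geqslant0 .
$$
Then $\|H_0\|_{X'}\leqslant C\|g\|_{X'}$. We have $M_{\mathcal D}f\leqslant\lambda\sum_k\chi_{V_k}E_kf$, the function $b_k$ is supported in $U_k=\bigcup_{j\geqslant0}V_{k+j}$, and the sets $V_k$ are disjoint. Therefore
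\begin{equation}\label{maxest}
\int gM_{\mathcal D}f\leqslant\lambda\int f\sum_{j\geqslant0}\sum_kb_k\chi_{V_{k+j}}\leqslant\lambda\|f\|_X\sum_{j\geqslant0}\|H_j\|_{X'}.
\end{equation}
For $i\geqslant0$ the function $b_k$ is constant on the cubes of $\mathcal S_{k+i}(\omega)$, which gives $b_k\chi_{U_{k+i}}\leqslant2E_{k+i}(b_k\chi_{V_{k+i}})$. Consequently,
$$
\left\|\left(\sum_{i\geqslant j}H_i^2\right)^{\frac12}\right\|_{X'}\leqslant2C\left\|\left(\sum_k\sum_{i\geqslant j}b_k^2\chi_{V_{k+i}}\right)^{\frac12}\right\|_{X'}=2C\|H_j\|_{X'}.
$$
The sequence $H_i$ is nonincreasing, so the left-hand side is at least $\sqrt N\|H_{j+N}\|_{X'}$ for every $N$. With $N=\lceil16C^2\rceil$ we get $\|H_{j+N}\|_{X'}\leqslant\frac12\|H_j\|_{X'}$. Thus the last sum in \eqref{maxest} is at most $2NC\|g\|_{X'}$, and Proposition~\ref{avtomax} is proved.

\medskip

Information about a kernel will enter through the following notion.

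\begin{definition}
A pair $(P,P')$ of cubes of equal size is a \emph{$c$-link} for an operator $S$ if
$$
Sf(x)=\frac\alpha{|P|}\int_{P'}(1+\rho(x,y))f(y)\,dy
$$
for all $f$ supported in $P'$ and almost all $x\in P$, where $\alpha$ is a constant with $|\alpha|\geqslant c>0$ and $|\rho|\leqslant\frac14$.
\end{definition}

For a locally summable function $b$ we write
$$
d_b(P,P')=\frac1{|P||P'|}\int_P\int_{P'}|b(x)-b(y)|\,dy\,dx .
$$
This quantity is symmetric and satisfies the triangle inequality. The second part of the next lemma is a variant of the absorption argument of \cite{hytonen2021}.

\begin{lemma}\label{links}
\begin{enumerate}
\item If $\mathcal T$ is $l^2$-bounded in $X$ with constant $C$ then the operators $A_{P,P'}$, where $(P,P')$ is a $c$-link for some $S\in\mathcal T$, form an $l^2$-bounded family with constant $2C/c$.
\item If $(P,P')$ is a $c$-link for $S$ and $\|[b,S]\|_{\Lp p}\leqslant C$ then $d_b(P,P')\leqslant12C/c$.
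\end{enumerate}
\end{lemma}

Indeed, the first part follows from the pointwise estimate $|A_{P,P'}f|\leqslant\frac2c|S(|f|\chi_{P'})|$. For the second part let $d=d_b(P,P')$, $|f|\leqslant\chi_{P'}$ and $|g|\leqslant\chi_P$. Then $|\int g[b,S]f|\leqslant C|P|$, whence
$$
\frac1{|P|^2}\left|\iint(b(x)-b(y))g(x)f(y)\,dy\,dx\right|\leqslant\frac Cc+\frac d4 .
$$
Taking $f=\chi_{P'}$ or $g=\chi_P$ and optimizing in the other function, we see that each of the numbers $|b-b_{P'}|_P$, $|b-b_P|_{P'}$ and $|b_P-b_{P'}|$ is at most $\frac Cc+\frac d4$. Their sum is at least $d$, and $d$ is finite, so $d\leqslant12C/c$.

\section{Sufficiency of the chain conditions}\label{suff}

Let $T$ be a Calder\'on--Zygmund operator with kernel $K$. By \eqref{smooth}, for every $\varepsilon>0$ there is some $\delta>0$ with the following property. If $|x-y|\geqslant\varepsilon r$ then the cubes $P_x=Q(x,\delta r)$ and $P_y=Q(y,\delta r)$ are disjoint and
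\begin{equation}\label{nearconst}
|K(x',y')-K(x,y)|\leqslant\tfrac14\varepsilon r^{-n},\qquad x'\in P_x,\quad y'\in P_y .
\end{equation}
Hence for each step of an $(\varepsilon,r)$-chain the pair $(P_{x_i},P_{x_{i-1}})$ is an $\varepsilon\delta^n$-link for $T$. Together with the Grothendieck--Krivine theorem, Lemma~\ref{links} and \eqref{compose}, this gives the following statement.

\begin{proposition}\label{chainsbound}
Suppose that $T$ is bounded in $X$ with norm $C$. Then the operators $A_{Q(x,\delta r),Q(y,\delta r)}$, taken over all $x$, $y$ and $r$ for which there is an $(\varepsilon,r)$-chain from $y$ to $x$, form an $l^2$-bounded family in $X$. Its constant is at most $c(1+C)^{1/\varepsilon}$, with $c$ independent of $X$.
\end{proposition}

If $K$ is cyclic, this family contains all operators $A_Q$. By Proposition~\ref{avtomax} the maximal operator is then bounded in $X$ and in $X'$ with norm at most $c(1+C)^{3/\varepsilon}$. The converse is \eqref{easy}, so implication $1\Rightarrow2$ of Theorem~\ref{main} is established.

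Now suppose that $K$ is irreducible and $T$ is bounded in $\Lp p(w)$. Put $\sigma=w^{-\frac1{p-1}}$. Let $Q$ be a cube of side $r$, and let $Q'$ be the set from the definition of irreducibility. For $x,y\in Q'$ Proposition~\ref{chainsbound} bounds the norm of $A_{P_x,P_y}$ in $\Lp p(w)$, which equals
$$
\frac1{|P_y|}\left(\int_{P_x}w\right)^{\frac1p}\left(\int_{P_y}\sigma\right)^{\frac1{p'}} .
$$
The set $Q'$ is covered by a bounded number of cubes $P_x$ with $x\in Q'$. Therefore the number $\lambda=\frac1{|Q|}\int_{Q'}w$ is finite and satisfies $\frac1{|Q|}\int_{Q'}\sigma\leqslant c\lambda^{-\frac1{p-1}}$. By the Chebyshev inequality there is some $t$ independent of $Q$ such that $|\log w-\log\lambda|\leqslant t$ on $Q'$ outside a set of measure $\frac1{12}|Q|$. The John--Str\"omberg theorem shows that $\log w\in\BMO$.

Finally, suppose that $|K(x,y)|+|K(y,x)|$ is irreducible with parameter $2\varepsilon$ and $[b,T]$ is bounded in $\Lp p$. Each step of a chain for this kernel satisfies \eqref{chain} for $K$ in one of the two directions. By Lemma~\ref{links} and the triangle inequality we have $d_b(P_x,P_y)\leqslant c$ for all $x,y\in Q'$. Fixing $y$ and covering $Q'$ as before, we obtain $\int_{Q'}|b-b_{P_y}|\leqslant c'|Q|$. The Chebyshev inequality and the John--Str\"omberg theorem now give $b\in\BMO$. This proves the ``if'' parts of Theorem~\ref{bmothm}.

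\section{Limit operators}\label{limits}

For a cube $Q=Q(z,r)$ let $a_Q(x)=z+rx$. If $K$ is a standard kernel then the kernels
$$
K_Q(x,y)=r^nK(a_Q(x),a_Q(y))
$$
satisfy the same estimates as $K$, and $a_Q$ takes the $(\varepsilon,1)$-chains for $K_Q$ to the $(\varepsilon,r)$-chains for $K$. Convergence of kernels will always mean uniform convergence on compact sets off the diagonal. By the Arzel\`a--Ascoli theorem the closure $\mathcal H(K)$ of the set of all $K_Q$ is compact and metrizable.

\begin{definition}
A \emph{limit kernel} of $K$ is the limit of a sequence $K_{Q_j}$, $Q_j=Q(z_j,r_j)$, such that $|\log r_j|\to\infty$.
\end{definition}

Observe that \emph{if $L\in\mathcal H(K)$ and the sides $s_i$ of cubes $R_i$ tend to $0$ then every limit of $L_{R_i}$ is a limit kernel of $K$}. To see this, write $L=\lim K_{Q_j}$, where $|\log r_j|$ either is bounded or tends to infinity. Then $L_{R_i}$ is the limit in $j$ of the kernels corresponding to the cubes $a_{Q_j}(R_i)$ of side $r_js_i$. In both cases $|\log(r_js_i)|\to\infty$ if $j=j(i)$ grows sufficiently fast.

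Suppose now that $K$ is the kernel of a Calder\'on--Zygmund operator $T$ and $L=\lim K_{Q_j}$ is a limit kernel. We write $a_j=a_{Q_j}$ and
$$
T_jf=\left(T(f\circ a_j^{-1})\right)\circ a_j .
$$
The operator $T_j$ has kernel $K_{Q_j}$ and the same constants as $T$. After passing to a subsequence, $T_j$ converges in the weak operator topology of $\Lp2$ to a Calder\'on--Zygmund operator $S$ with kernel $L$. We call $S$ a \emph{limit operator} of $T$, and we keep the notation $a_j$, $r_j$, $z_j$, $T_j$ for the sequence that defines it. Although the convergence of $T_j$ is only weak, commutators converge in norm.

\begin{lemma}\label{normconv}
Let $b$ be a Lipschitz function with compact support. The commutator of $b$ with a Calder\'on--Zygmund operator having kernel $K$ is the integral operator with kernel $(b(x)-b(y))K(x,y)$. Moreover, $\|[b,T_j]-[b,S]\|_{\Lp p}\to0$ for $1<p<\infty$.
\end{lemma}

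Indeed, let $B=\supp b$. All the integral kernels in question are dominated by a constant multiple of
$$
\min(1,|x-y|)\,|x-y|^{-n}(\chi_B(x)+\chi_B(y)).
$$
The part of this majorant with $|x-y|<\eta$ defines an operator of norm $O(\eta)$ in $\Lp p$. By the H\"older inequality the part with $|x-y|>1/\eta$ defines an operator of norm $O(\eta^{n/p}+\eta^{n/p'})$. The rest is supported in a compact set off the diagonal, where $K_{Q_j}\to L$ uniformly. So the integral operators are bounded and converge in norm.

It remains to show that the difference $D$ between a commutator and the corresponding integral operator vanishes. Partition $\Rn$ into cubes of side $s$. For distinct cubes $P$, $P'$ of the partition we have $\chi_PD\chi_{P'}=0$, so $\|D\|_{\Lp2}=\sup_P\|\chi_PD\chi_P\|_{\Lp2}$. This is $O(s)$: for the commutator we may subtract from $b$ its value at the center of $P$, and for the integral operator we use the estimate above. Letting $s\to0$ finishes the proof of Lemma~\ref{normconv}.

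\medskip

We turn to the structure of limit kernels; in the rest of this section $K$ is an arbitrary standard kernel. A \emph{path} for a kernel $L$ from $y$ to $x$ is a sequence $y=x_0,\dots,x_k=x$, $k\geqslant1$, such that $x_i\neq x_{i-1}$ and $L(x_i,x_{i-1})\neq0$ for all $i$. Let $E_y$ be the set of the endpoints of all paths from $y$. This set is open, and
\begin{equation}\label{invariant}
L(x,x')=0\quad\text{for all }x\notin E_y,\ x'\in E_y .
\end{equation}
We say that $L$ is \emph{triangular} if there are disjoint nonempty open sets $E$ and $G$ such that $|\Rn\setminus(E\cup G)|=0$ and $L=0$ on $G\times E$.

\begin{lemma}\label{blocks}
Suppose that $L\in\mathcal H(K)$ and that one of the following holds.
\begin{enumerate}
\item $L$ vanishes on $Z\times Z$ (off the diagonal) for a set $Z$ of positive measure.
\item For some $y$ the set $E_y$ is nonempty and is not dense.
\end{enumerate}
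Then $K$ has a triangular limit kernel.
\end{lemma}

In the first case let $z$ be a density point of $Z$. As $s\to0$, every point of $\Rn$ is approximated by points of the sets $s^{-1}(Z-z)$. By equicontinuity $L_{Q(z,s)}\to0$. So $0$ is a limit kernel of $K$, and it is triangular.

In the second case, for small $s$ the continuous function $z\mapsto(\chi_{E_y})_{Q(z,s)}$ takes the values $0$ and $1$. Hence there are cubes $R_i$ with sides tending to $0$ such that $|E_y\cap R_i|=\frac12|R_i|$. We may assume that $L_{R_i}$ converges to a limit kernel $L'$ of $K$ and that $\chi_{E_y}\circ a_{R_i}$ converges weak* in $\Lp\infty$ to a function $\theta$. Then $0\leqslant\theta\leqslant1$ and $\theta_{Q(0,1)}=\frac12$. Tensor products of weak* convergent sequences converge weak*, so \eqref{invariant} yields
$$
L'(x,x')(1-\theta(x))\theta(x')=0\quad\text{for almost all }(x,x').
$$
Let $F_0$ and $F_1$ be the closed essential supports of $1-\theta$ and $\theta$. They cover $\Rn$, and $L'=0$ on $F_0\times F_1$ by continuity. If $|F_0\cap F_1|>0$, the first case applies to $L'$. Otherwise put $E=\Rn\setminus F_0\subset F_1$ and $G=\Rn\setminus F_1\subset F_0$. Then $\theta=\chi_E=1-\chi_G$ almost everywhere, so both sets are nonempty and $L'$ is triangular. Lemma~\ref{blocks} is proved.

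\begin{proposition}\label{structure}
\begin{enumerate}
\item If $K$ is not irreducible then it has a triangular limit kernel.
\item If $K$ is not cyclic then it has a limit kernel with no path from $0$ to $0$. Consequently, it has a limit kernel $L$ that is triangular, or satisfies $L(0,\cdot)=0$, or satisfies $L(\cdot,0)=0$.
\end{enumerate}
\end{proposition}

To prove the first part, take cubes $Q_j$ for which the condition of irreducibility fails with $\varepsilon=1/j$. We may assume that $K_{Q_j}\to L\in\mathcal H(K)$. If one of the closed sets $Z_1=\{x:L(x,\cdot)=0\}$ and $Z_2=\{y:L(\cdot,y)=0\}$ has positive measure, we apply Lemma~\ref{blocks}. Otherwise we choose a compact set $D\subset Q(0,1)\setminus(Z_1\cup Z_2)$ with $|D|\geqslant\frac34$.

Suppose that for all $x,y\in D$ there is a path from $y$ to $x$. A path remains a path if its two ends are moved slightly. By compactness of $D\times D$ there is some $\varepsilon>0$ such that all these pairs are joined by $(2\varepsilon,1)$-chains for $L$ lying in a fixed bounded set. For large $j$ they are $(\varepsilon,1)$-chains for $K_{Q_j}$, contrary to the choice of $Q_j$. So there are $x,y\in D$ with $x\notin E_y$. The set $E_y$ is nonempty because $y\notin Z_2$. By \eqref{invariant} it does not meet the open set $\{x':L(x,x')\neq0\}$, which is nonempty because $x\notin Z_1$. Lemma~\ref{blocks} applies again.

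For the second part, take $z_j$ and $\rho_j$ such that there is no $(j^{-n-1},\rho_j)$-chain from $z_j$ to $z_j$. If $r=j\rho_j$ or $r=\rho_j/j$ then every $(1/j,r)$-chain is a $(j^{-n-1},\rho_j)$-chain. One of these two values, which we call $r_j$, satisfies $|\log r_j|\geqslant\log j$. A subsequence of $K_{Q(z_j,r_j)}$ converges to a limit kernel $L$. A path for $L$ from $0$ to $0$ would be a $(1/j,1)$-chain for $K_{Q(z_j,r_j)}$ for some $j$, so there is no such path, that is, $0\notin E_0$. If $E_0$ is empty then $L(\cdot,0)=0$. If $E_0$ is dense then $L(0,\cdot)=0$ by \eqref{invariant} and continuity. In the remaining case we use Lemma~\ref{blocks}. This proves Proposition~\ref{structure}.

\section{Two lemmas about gluing}\label{glue}

From now on $1<p<\infty$ is fixed. For a measurable function $w\geqslant0$, which is allowed to vanish, we denote by $\|T\|_w$ the least constant $C$ such that $\int|Tf|^pw\leqslant C^p\int|f|^pw$ for all $f\in\Lp2$. We have
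\begin{equation}\label{cone}
\|T\|_{\sum_kw_k}\leqslant\sup_k\|T\|_{w_k},\qquad\|T\|_{\min(w_1,w_2)}\leqslant\|T\|_{w_1}+\|T\|_{w_2}.
\end{equation}
The first inequality is obvious. For the second one we split $f$ according to which of the two weights is smaller.

Let us call a function \emph{elementary} if it is real, Lipschitz and compactly supported. The point of this section is that a sequence of elementary examples for a limit operator can be assembled into a single example for $T$.

\begin{lemma}\label{gluew}
Let $S$ be a limit operator of $T$, and let $Q$ be a cube. Suppose that $w_k$ are weights such that the functions $\log w_k$ are elementary and $\sup_k\|S\|_{w_k}<\infty$. Then there are a locally summable weight $w$, locally bounded away from $0$, and cubes $R_k$ such that $T$ is bounded in $\Lp p(w)$ and
\begin{equation}\label{inherit}
[w]_{p,R_k}\geqslant\tfrac12[w_k]_{p,Q},\qquad\osc_{R_k}\log w\geqslant\osc_Q\log w_k-1 .
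\end{equation}
\end{lemma}

To prove Lemma~\ref{gluew}, put $u_k=w_k^{1/p}$. The function $u_k-1$ is elementary, $u_k^{-1}$ is bounded, and $\|T_j\|_{w_k}$ is the norm in $\Lp p$ of the operator
$$
u_kT_ju_k^{-1}=T_j+[u_k,T_j]u_k^{-1}.
$$
The same identity holds for $S$. By Lemma~\ref{normconv},
$$
\limsup_{j\to\infty}\|T_j\|_{w_k}\leqslant\|T\|_{\Lp p}+\|S\|_{\Lp p}+\|S\|_{w_k}.
$$
Let $\varphi(x)=(1+|x|)^{-n/2}$. This is an $\A p$ weight, so $\sup_j\|T_j\|_\varphi<\infty$. Choose $N_k$ so large that $W_k=\min(w_k,N_k\varphi)$ coincides with $w_k$ on $Q$, and put
$$
W_{k,j}=r_j^{-n/4}\,W_k\circ a_j^{-1}.
$$
By \eqref{cone} there is a constant $C$ independent of $k$ such that
\begin{equation}\label{piece}
\|T\|_{W_{k,j}}=\|T_j\|_{W_k}\leqslant C
\end{equation}
for all sufficiently large $j$, depending on $k$.

Pieces that live at very different scales hardly interact. Indeed, $W_{k,j}(x)\leqslant N_kr_j^{n/4}(r_j+|x-z_j|)^{-n/2}$, so for every cube $R$ of side $s$ we have
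\begin{equation}\label{interact}
s^{n/4}(W_{k,j})_R\leqslant c_nN_k\min\left(\frac{r_j}s,\frac s{r_j}\right)^{n/4}.
\end{equation}
Since $w_k$ is bounded away from $0$, there is some $\eta_k>0$ such that
$$
[w_k+e]_{p,Q}\geqslant\tfrac12[w_k]_{p,Q},\qquad\osc_Q\log(w_k+e)\geqslant\osc_Q\log w_k-1
$$
for all $e\geqslant0$ with $e_Q\leqslant\eta_k$. Using \eqref{interact} and the fact that $|\log r_j|\to\infty$, we choose $j_1<j_2<\dots$ inductively so that \eqref{piece} holds for $j=j_k$, the integral of $W_{k,j_k}$ over $Q(0,k)$ is at most $2^{-k}$, and the cubes $R_k=a_{j_k}(Q)$ satisfy
$$
r_{j_k}^{n/4}(W_{i,j_i})_{R_k}\leqslant2^{-i}\eta_k\quad\text{for all }i\neq k .
$$
At each step this imposes finitely many conditions on the new index, and all of them hold if it is large enough.

Let $w=\sum_kW_{k,j_k}$. This weight is locally summable and locally bounded away from $0$, and $\|T\|_w\leqslant C$ by \eqref{cone}. On $Q$ we have $r_{j_k}^{n/4}\,w\circ a_{j_k}=w_k+e$ with $e\geqslant0$ and $e_Q\leqslant\eta_k$. The quantities in \eqref{inherit} are not affected by the change of variables or by constant factors in the weight, so \eqref{inherit} follows and Lemma~\ref{gluew} is proved.

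\begin{lemma}\label{glueb}
Let $S$ be a limit operator of $T$, and let $Q$ be a cube. Suppose that $b_k$ are elementary functions such that $\sup_k\|[b_k,S]\|_{\Lp p}<\infty$ and $\osc_Qb_k\to\infty$. Then $[b,T]$ is bounded in $\Lp p$ for some $b\in\Lp{p,\mathrm{loc}}\setminus\BMO$.
\end{lemma}

Indeed, after passing to a subsequence and multiplying by constants we may assume that $\|[b_k,S]\|_{\Lp p}<2^{-k}$ and still $\osc_Qb_k\to\infty$. By Lemma~\ref{normconv} the functions $b_{k,j}=b_k\circ a_j^{-1}$ satisfy $\|[b_{k,j},T]\|_{\Lp p}<2^{-k}$ for large $j$. For every cube $R$ of side $s$,
$$
\inf_c\left(\frac1{|R|}\int_R|b_{k,j}-c|^p\right)^{\frac1p}\leqslant N_k\min\left(\frac s{r_j},\left(\frac{r_j}s\right)^{\frac np}\right),
$$
where $N_k$ depends only on $b_k$. As before, we can choose large indices $j_k$ and constants $c_k$ such that $\|b_{k,j_k}-c_k\|_{\Lp p(Q(0,k))}\leqslant2^{-k}$ and $\osc_{R_k}b_{i,j_i}\leqslant2^{-i}$ for $i\neq k$, where $R_k=a_{j_k}(Q)$. The series $b=\sum_k(b_{k,j_k}-c_k)$ converges in $\Lp{p,\mathrm{loc}}$. The Fatou lemma gives $\|[b,T]\|_{\Lp p}\leqslant1$, whereas $\osc_{R_k}b\geqslant\osc_Qb_k-1\to\infty$.

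\section{Necessity of the chain conditions}\label{necc}

It remains to find elementary examples for the limit operators described by Proposition~\ref{structure}. A triangular operator tolerates an arbitrarily large jump of the weight between $E$ and $G$. The following lemma removes the discontinuity at no cost in the norm.

\begin{lemma}\label{triang}
Let $S$ be a Calder\'on--Zygmund operator whose kernel $L$ is triangular with sets $E$ and $G$. Then there are a cube $Q$ and elementary functions $b_k$ such that $\osc_Qb_k\to\infty$ and $\sup_k\|S\|_{\exp b_k}<\infty$. If $L$ also vanishes on $E\times G$ then $\sup_k\|[b_k,S]\|_{\Lp p}<\infty$.
\end{lemma}

The set $Z=\Rn\setminus(E\cup G)$ is closed, has measure $0$ and contains $\partial E\neq\emptyset$. For large $k$ let $Z_k=Z\cap\{|x|\leqslant k\}$ and $h_k=(1-\eta_k^{-1}\dist(\cdot,Z_k))_+$, where $\eta_k>0$ is so small that $\|h_k\|_{\Lp1}\leqslant1/k$. Define
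$$
v_k=\max\left((Mh_k)^{\frac12},\ \min\left(1,\frac{1+|x|}k\right)^{\frac{n(p-1)}2}\right).
$$
These weights belong to $\A p$ uniformly in $k$. They satisfy $0<v_k\leqslant1$, and $v_k=1$ on $Z$ and for $|x|\geqslant k$. Since $M$ preserves the Lipschitz condition, $\log v_k$ is elementary. By the weak type estimate for $M$ we have $v_k\to0$ in measure on bounded sets.

Put $b_k=\chi_E\log v_k$. This function is elementary because $\log v_k$ vanishes on $\partial E$. Let $Q$ be a cube whose interior meets both $E$ and $G$. We have $b_k=0$ on $G$ and $b_k\to-\infty$ in measure on $E\cap Q$, so $\osc_Qb_k\to\infty$.

The kernel representation shows that $\chi_GSf=0$ if $f$ has compact support in $E$. Hence $\chi_GS=\chi_GS\chi_G$ and $\|S\|_{\chi_G}\leqslant\|S\|_{\Lp p}$. Almost everywhere
$$
\exp b_k=\max(\chi_G,v_k)\leqslant\chi_G+v_k\leqslant2\exp b_k,
$$
so the norms $\|S\|_{\exp b_k}$ are bounded by \eqref{cone}. If $L$ also vanishes on $E\times G$ then $S$ commutes with $\chi_E$, and $[b_k,S]=\chi_E[\log v_k,S]$. These operators are uniformly bounded because the functions $\log v_k$ are bounded in $\BMO$. Lemma~\ref{triang} is proved.

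\begin{lemma}\label{zerorow}
Let $S$ be a Calder\'on--Zygmund operator whose kernel satisfies $L(0,\cdot)=0$ or $L(\cdot,0)=0$, and let $Q=Q(0,2)$. Then there are weights $w_k$ such that the functions $\log w_k$ are elementary, $\sup_k\|S\|_{w_k}<\infty$ and $[w_k]_{p,Q}\to\infty$.
\end{lemma}

Suppose first that $L(0,\cdot)=0$. Let $u_k=\min(k,\max(1,|x|^{-n/p}))$ and $w_k=u_k^p$. Then $\int_Qw_k\to\infty$ and $w_k\leqslant\max(1,|x|^{-n})$, so $[w_k]_{p,Q}\to\infty$. By Lemma~\ref{normconv}, $u_kSu_k^{-1}-S$ is the integral operator with kernel $L(x,y)\bigl(\frac{u_k(x)}{u_k(y)}-1\bigr)$. The ratio $u_k(x)/u_k(y)$ lies between $1$ and $(|y|/|x|)^{n/p}$. Furthermore, \eqref{smooth} and the assumption give $|L(x,y)|\leqslant\tau(|x|/|y|)|y|^{-n}$ for $|y|\geqslant2|x|$. Hence the kernel is dominated, uniformly in $k$, by a constant multiple of
$$
\kappa(x,y)=
\begin{cases}
|x|^{-n},&|y|\leqslant\frac12|x|,\\
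|x|^{-1}|x-y|^{1-n},&\frac12|x|<|y|<2|x|,\\
\tau(|x|/|y|)\,|x|^{-n/p}|y|^{-n/p'},&|y|\geqslant2|x|.
\end{cases}
$$
Integrating over the three regions separately, and using $\int_0^1\tau(t)\frac{dt}t<\infty$ in the last one, we get
$$
\int\kappa(x,y)|y|^{-\frac np}dy\leqslant c|x|^{-\frac np},\qquad\int\kappa(x,y)|x|^{-\frac n{p'}}dx\leqslant c|y|^{-\frac n{p'}}.
$$
By the Schur test $\kappa$ defines a bounded operator in $\Lp p$, so $\sup_k\|S\|_{w_k}<\infty$. If $L(\cdot,0)=0$, we apply this to $S^*$ and $p'$ to obtain weights $\sigma_k$, and put $w_k=\sigma_k^{1-p}$. By duality $\sup_k\|S\|_{w_k}<\infty$, and $[w_k]_{p,Q}=[\sigma_k]_{p',Q}^{p-1}\to\infty$. This proves Lemma~\ref{zerorow}.

\medskip

We can now finish the proof of Theorem~\ref{main}. Suppose that $K$ is not cyclic. By Proposition~\ref{structure}, $T$ has a limit operator to which either Lemma~\ref{triang} or Lemma~\ref{zerorow} applies. Lemma~\ref{gluew} turns the weights provided by these lemmas into a single weight $w$ such that $T$ is bounded in $\Lp p(w)$. In the first case $\log w\notin\BMO$, and in the second case $\sup_k[w]_{p,R_k}=\infty$. Either way $w\notin\A p$, which establishes implication $3\Rightarrow1$.

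Theorem~\ref{bmothm} is completed in the same way. If $K$ is not irreducible, Proposition~\ref{structure} and Lemmas~\ref{triang} and~\ref{gluew} give a weight $w$ with $\log w\notin\BMO$ such that $T$ is bounded in $\Lp p(w)$. Suppose that the standard kernel $|K(x,y)|+|K(y,x)|$ is not irreducible. By Proposition~\ref{structure} it has a triangular limit kernel along some sequence of cubes. A subsequence of these cubes defines a limit operator of $T$ whose kernel vanishes both on $G\times E$ and on $E\times G$. Lemmas~\ref{triang} and~\ref{glueb} then give a function $b\notin\BMO$ such that $[b,T]$ is bounded in $\Lp p$.

\section{Homogeneous multipliers}\label{mult}

Here we prove Theorem~\ref{multthm}. Let $K$ be the tempered distribution with $\widehat K=m$, so that $\Gamma=\supp K$ is invariant under dilations. Homogeneity of $m$ means that
\begin{equation}\label{euler}
\diver(xK)=0 .
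\end{equation}
There is no reason for $T$ to have any links. We will find them for suitable polynomials in the localizations of $T$. Let $\mathcal A$ be the algebra, with respect to convolution, generated by the distributions $\varphi K$ with $\varphi\in C_c^\infty(\Rn)$. For $h\in\mathcal A$ and $r>0$ let $h_r$ be the distribution with Fourier transform $\widehat h(r\xi)$, and let $T_{h,r}f=h_r*f$. Since $(\varphi K)_r=\varphi(\cdot/r)K$, we have $h_r\in\mathcal A$.

\begin{lemma}\label{algebra}
Let $h\in\mathcal A$. If $T$ is bounded in $X$ then the family $\{T_{h,r}\}_{r>0}$ is $l^2$-bounded in $X$. If $[b,T]$ is bounded in $\Lp2$ then $\sup_r\|[b,T_{h,r}]\|_{\Lp2}<\infty$.
\end{lemma}

We use an expansion in modulations, as in \cite{janson1978}. If $e_\eta$ denotes multiplication by $e^{2\pi i\eta\cdot x}$ then
$$
T_{\varphi K,r}=\int\widehat\varphi(\eta)\,e_{\eta/r}Te_{-\eta/r}\,d\eta .
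$$
The first claim follows because $l^2$-boundedness is preserved by averages, sums and products. For the second one, consider the space $\mathcal D_b=\{f\in\Lp2:bf\in\Lp2\}$ with the graph norm. It is complete, and bounded functions with compact support are dense in it. So $T$ is bounded in $\mathcal D_b$, and the estimate for $[b,T]$ holds on all of $\mathcal D_b$. The operators $e_\eta$ commute with $b$, so both properties pass to $T_{\varphi K,r}$ uniformly in $r$. They pass to products by the identity $[b,S_1S_2]=[b,S_1]S_2+S_1[b,S_2]$, and Lemma~\ref{algebra} follows.

\medskip

The main observation is that $\mathcal A$ contains many continuous functions, however rough $K$ may be. Let $\Sigma$ be the set of all $z\in\Rn$ such that $h(z)\neq0$ for some continuous function $h\in\mathcal A$. This set is invariant under dilations.

\begin{proposition}\label{smoothing}
If $\Gamma$ spans $\Rn$ then the closure of $\Sigma$ contains $\Gamma\setminus\{0\}$.
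\end{proposition}

Let $z_1,\dots,z_n\in\Gamma$ be linearly independent, and let $B_i$ be a small open ball centered at $z_i$. The vectors $\langle K,x\varphi\rangle$ with $\varphi\in C_c^\infty(B_i)$ form a linear subspace of $\mathbb C^n$, and this subspace contains $z_i$. Otherwise there would be a complex linear form $\ell$ with $\ell(z_i)\neq0$ and $\ell(x)K=0$ in $B_i$, so $K$ would vanish near $z_i$. Choose $\varphi_i\in C_c^\infty(B_i)$ with $\langle K,x\varphi_i\rangle=z_i$, and let $D\in\mathcal A$ be the determinant, with respect to convolution, of the matrix $(x_j\varphi_iK)_{i,j=1}^n$.

We have $\widehat D(\xi)=\det N(\xi)$, where the entries of the matrix $N(\xi)$ are the Fourier transforms of $x_j\varphi_iK$. They are convolutions of $m$ with Schwartz functions, so they are bounded. The rows of $N(0)$ are the vectors $z_i$, whence $\widehat D(0)\neq0$. Up to a constant factor, the $i$-th coordinate of $N(\xi)\xi$ is the Fourier transform of
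$$
\diver(x\varphi_iK)=(x\cdot\nabla\varphi_i)K,
$$
where we used \eqref{euler}. So $N(\xi)\xi$ is bounded as well. Thus all singular values of $N(\xi)$ are bounded and the smallest one is $O(1/|\xi|)$, which gives
$$
|\widehat D(\xi)|\leqslant c(1+|\xi|)^{-1}.
$$
The convolution $h$ of $n+1$ copies of $D$ therefore has a summable Fourier transform, so it is a continuous function. It is not identically zero because $\widehat h(0)\neq0$, and it is supported in $(n+1)(B_1+\dots+B_n)$. Shrinking the balls, we see that $z_1+\dots+z_n$ lies in the closure of $\Sigma$. Here $z_1$ may be any nonzero point of $\Gamma$, and the other vectors may be taken arbitrarily short. Proposition~\ref{smoothing} is proved.

\medskip

If $h\in\mathcal A$ is continuous and $h(z)\neq0$ then for all sufficiently small $\delta$ the pair
\begin{equation}\label{homlink}
\bigl(Q(y+rz,\delta r),\ Q(y,\delta r)\bigr)
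\end{equation}
is a $|h(z)|\delta^n$-link for $T_{h,r}$, whatever $y$ and $r$ are.

Assume Condition~1 of Theorem~\ref{multthm}. Then $\Gamma$ spans $\Rn$, and by Proposition~\ref{smoothing} the set $\Sigma$ is not contained in any half-space $\{x\cdot e\geqslant0\}$. Hence $0$ lies in the convex hull of $\Sigma$, and by dilation invariance $z_1+\dots+z_k=0$ for some $z_1,\dots,z_k\in\Sigma$. Fix one $\delta$ suitable for all these points. If $T$ is bounded in $X$ then by Lemmas~\ref{algebra} and~\ref{links} the operators $A_{P,P'}$ corresponding to the pairs \eqref{homlink} with $z=z_1,\dots,z_k$ form an $l^2$-bounded family. By \eqref{compose} every $A_Q$ is a product of $k$ of them, and Proposition~\ref{avtomax} yields Condition~2. Condition~3 is a particular case of it.

Conversely, let $\Gamma\subset\{x\cdot e\geqslant0\}$. Then $T$ preserves the functions supported in $\{x\cdot e>t\}$ for every $t$, so
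$$
\int_{x\cdot e\leqslant t}|Tf|^2\leqslant\|m\|_{\Lp\infty}^2\int_{x\cdot e\leqslant t}|f|^2 .
$$
Integration against $e^{-t}dt$ shows that $T$ is bounded in $\Lp2(w)$ with $w(x)=\exp(-x\cdot e)$, which is not an $\A2$ weight. This proves implication $3\Rightarrow1$.

Finally, suppose that $\Gamma$ spans $\Rn$ and $[b,T]$ is bounded in $\Lp2$. Then $\Sigma$ contains some point $z$. Every cube $P$ is the first member of a pair $(P,P')$ of the form \eqref{homlink}, and $\osc_Pb\leqslant2d_b(P,P')\leqslant c$ by Lemmas~\ref{algebra} and~\ref{links}. Thus $b\in\BMO$. If instead $\Gamma$ is orthogonal to some $e\neq0$ then $T$ commutes with the indicators of all half-spaces $\{x\cdot e>t\}$, and so with all bounded functions of $x\cdot e$. Hence $[b,T]f=0$ for $b(x)=x\cdot e\notin\BMO$ and all bounded $f$ with compact support. This concludes the proof of Theorem~\ref{multthm}.

\section{Concluding remarks}\label{remarks}

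For convolution operators the criterion of Theorem~\ref{main} takes a simple form.

\begin{corollary}\label{conv}
A Calder\'on--Zygmund operator with kernel $k(x-y)$ satisfies the conditions of Theorem~\ref{main} if and only if there is some $c>0$ such that for every $r>0$ and every unit vector $e$ there is a point $z$ with $z\cdot e\geqslant r$ and $|k(z)|\geqslant cr^{-n}$.
\end{corollary}

Indeed, a closed $(\varepsilon,s)$-chain has a step $z'=x_i-x_{i-1}$ with $z'\cdot e\geqslant0$, and by \eqref{nearconst} the point $z=z'+re$ is suitable if $r=\frac12\delta s$. Conversely, assume the condition of the corollary, and let $l(x-y)$ be a limit kernel. By the size estimate the points $z$ satisfy $|z|\leqslant Cr$, so the open set $\{l\neq0\}$ meets every half-space $\{z\cdot e>0\}$. Hence $0$ is a convex combination of its points, and since the set is open, the coefficients may be taken rational. Clearing the denominators, we get a path from $0$ to $0$. By Proposition~\ref{structure} the kernel is cyclic.

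Long chains cannot be avoided. Let $n=1$, $N\geqslant2$ and $\Lambda=2N(N+1)$. Let $\psi$ be a smooth function with mean zero that is supported in $[-N-1,-N]\cup[\frac12,1]$ and does not vanish identically on either interval. Then
\begin{equation}\label{example}
k(z)=\sum_{j\in\mathbb Z}\Lambda^{-j}\psi(\Lambda^{-j}z)
\end{equation}
is the kernel of a Calder\'on--Zygmund operator, which is nondegenerate by Corollary~\ref{conv}. The lengths of any two steps in opposite directions differ by a factor of at least $N$, so every closed chain has more than $N$ steps. In particular, $k(z)k(-z)=0$ for all $z$, and Stein's condition fails. Thus the class of $\A2$-nondegenerate operators is strictly wider than the class of operators nondegenerate along a direction in the sense of \cite{rutsky2014}. This answers the second question mentioned in the Introduction.

By Theorems~\ref{main} and~\ref{bmothm}, a cyclic kernel of a Calder\'on--Zygmund operator is irreducible, and it is clear that irreducibility of $K$ implies that of $|K(x,y)|+|K(y,x)|$. Neither implication can be reversed. If in \eqref{example} we take a nonzero $\psi$ with mean zero supported in $[\frac12,1]$, there are no closed chains at all, so the kernel is not irreducible. Yet every interval is a member of a link, so the commutators characterize $\BMO$ by Lemma~\ref{links}.

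For the other implication let $n=2$, identify $\mathbb R^2$ with $\mathbb C$, and put
$$
K(x,y)=\psi(|x|/|y|)(x-y)^{-2},
$$
where now $\psi\in C_c^\infty(0,\infty)$ equals $1$ on $[\frac12,2]$. This is a standard kernel. It belongs to a bounded operator, namely an integral, against a summable function of $t$, of the operators $|x|^{it}B|x|^{-it}$, where $B$ is the Beurling transform. The kernel is irreducible: for a cube $Q$ of side $r$ one can take $Q'=\{x\in Q:|x|\geqslant r/4\}$, and three steps suffice. On the other hand, $K(0,\cdot)=K(\cdot,0)=0$. So this operator is bounded with some weights outside $\A p$, although all such weights satisfy $\log w\in\BMO$. Its commutators characterize $\BMO$ even though the condition of \cite{hytonen2021} fails for it and for its adjoint.

\begin{thebibliography}{99}

\bibitem{afm1997}
H.~Aimar, L.~Forzani and F.~J.~Mart\'in-Reyes.
On weighted inequalities for singular integrals.
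\emph{Proc. Amer. Math. Soc.}, 125:2057--2064, 1997.

\bibitem{abkp1993}
J.~\'Alvarez, R.~J.~Bagby, D.~S.~Kurtz and C.~P\'erez.
Weighted estimates for commutators of linear operators.
\emph{Studia Math.}, 104:195--209, 1993.

\bibitem{cf1974}
R.~R.~Coifman and C.~Fefferman.
Weighted norm inequalities for maximal functions and singular integrals.
\emph{Studia Math.}, 51:241--250, 1974.

\bibitem{crw1976}
R.~R.~Coifman, R.~Rochberg and G.~Weiss.
Factorization theorems for Hardy spaces in several variables.
\emph{Ann. of Math.}, 103:611--635, 1976.

\bibitem{duo1986}
J.~Duoandikoetxea and J.~L.~Rubio de Francia.
Maximal and singular integral operators via Fourier transform estimates.
\emph{Invent. Math.}, 84:541--561, 1986.

\bibitem{hmw1973}
R.~Hunt, B.~Muckenhoupt and R.~Wheeden.
Weighted norm inequalities for the conjugate function and Hilbert transform.
\emph{Trans. Amer. Math. Soc.}, 176:227--251, 1973.

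\bibitem{hytonen2021}
T.~P.~Hyt\"onen.
The $L^p$-to-$L^q$ boundedness of commutators with applications to the Jacobian operator.
\emph{J. Math. Pures Appl.}, 156:351--391, 2021.

\bibitem{janson1978}
S.~Janson.
Mean oscillation and commutators of singular integral operators.
\emph{Ark. Mat.}, 16:263--270, 1978.

\bibitem{lacey2017}
M.~T.~Lacey.
An elementary proof of the $A_2$ bound.
\emph{Israel J. Math.}, 217:181--195, 2017.

\bibitem{lerner2026}
A.~K.~Lerner.
Dual boundedness of the maximal operator on concave Banach function spaces.
arXiv:2608.01140.

\bibitem{lor2019}
A.~K.~Lerner, S.~Ombrosi and I.~P.~Rivera-R\'ios.
Commutators of singular integrals revisited.
\emph{Bull. Lond. Math. Soc.}, 51:107--119, 2019.

\bibitem{lt1979}
J.~Lindenstrauss and L.~Tzafriri.
\emph{Classical Banach Spaces II}.
Springer, 1979.

\bibitem{nieraeth}
Z.~Nieraeth.
The Muckenhoupt condition.
arXiv:2405.20907.

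\bibitem{rrs2004}
V.~Rabinovich, S.~Roch and B.~Silbermann.
\emph{Limit Operators and Their Applications in Operator Theory}.
Birkh\"auser, 2004.

\bibitem{rutsky2014}
D.~V.~Rutsky.
$\mathrm A_1$-regularity and boundedness of Calder\'on--Zygmund operators.
\emph{Studia Math.}, 221:231--247, 2014. Section numbers refer to the full version, arXiv:1304.3264.

\bibitem{rutsky2018}
D.~V.~Rutsky.
$\mathrm A_1$-regularity and boundedness of Riesz transforms in Banach lattices of measurable functions.
\emph{J. Math. Sci.}, 229:561--567, 2018.

\bibitem{sawano2026}
Y.~Sawano, M.~Izuki and T.~Noi.
Vector-valued Hardy--Littlewood maximal inequalities on ball Banach function spaces.
arXiv:2608.15511.

\bibitem{stein1993}
E.~M.~Stein.
\emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}.
Princeton University Press, 1993.

\bibitem{stromberg1979}
J.-O.~Str\"omberg.
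Bounded mean oscillation with Orlicz norms and duality of Hardy spaces.
\emph{Indiana Univ. Math. J.}, 28:511--544, 1979.

\bibitem{uchiyama1978}
A.~Uchiyama.
On the compactness of operators of Hankel type.
\emph{T\^ohoku Math. J.}, 30:163--171, 1978.

\end{thebibliography}

\end{document}
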